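\documentclass{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage{mathpazo}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eu}{\mathrm{E}}
\newcommand{\TS}{\mathcal{TS}}
\newcommand{\n}{\noindent}
\DeclareMathOperator{\vcd}{vcd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The exponent of the cohomology of mapping class groups]{The exponent of the cohomology of \\ mapping class groups in high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the pure mapping class group of a closed hyperbolic surface, orientable or not, with $k\geqslant 0$ marked points. We show that the integral cohomology of $\Gamma$ is annihilated in high degrees by an explicit integer, which is read off from the fixed sets of the elements of prime order. Using homological stability for cyclic covers, we prove that this integer is the exact exponent for almost all genera. In particular, for almost all $g$ we find the order of the $n$-th power of the Euler class of $\Gamma_g^1$ for every $n\geqslant 2g-1$. We deduce that, for fixed $k$ and all but finitely many genera, the Farrell cohomology of $\Gamma$ is not annihilated by the least common multiple of the orders of its finite subgroups. Thus a question of K. Brown has a negative answer for mapping class groups.
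\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group of finite virtual cohomological dimension ($\vcd$). Above the $\vcd$, the groups $H^i(\Gamma;\Z)$ are the Farrell cohomology groups $\widehat H^i(\Gamma;\Z)$, and they are killed by the index of any torsion-free subgroup of finite index. The {\it eventual exponent} $e(\Gamma)$ is the least positive integer that annihilates $H^i(\Gamma;\Z)$ for all large $i$. Write $n_p$ for the largest power of a prime $p$ that divides $n$. When $\Gamma$ is $p$-periodic, $e(\Gamma)_p$ is the exponent of the whole $p$-primary part of $\widehat H^*(\Gamma;\Z)$. The period then tells how often this cohomology repeats, and the exponent tells how large its torsion is. K. Brown \cite{Brown} asked whether $\widehat H^*(\Gamma;\Z)$ is always annihilated by the least common multiple $\ell(\Gamma)$ of the orders of the finite subgroups. Counterexamples were constructed by A. Adem \cite{Adem}, Adem and J. Carlson \cite{AC}, and I. Leary \cite{Leary}. In this paper we compute $e(\Gamma)$ for almost all mapping class groups and compare it with $\ell(\Gamma)$.

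Throughout, $\Sigma$ is either the closed orientable surface $S_g$ with $g\geqslant 2$ or the closed non-orientable surface $N_g$ with $g\geqslant 3$. We put $\beta=2-\chi(\Sigma)$, so that $\beta=2g$ in the first case and $\beta=g$ in the second. For $k\geqslant 0$, the {\it pure mapping class group} consists of the isotopy classes of diffeomorphisms of $\Sigma$ that fix each of $k$ marked points and, if $\Sigma=S_g$, preserve the orientation. It is denoted by $\Gamma_g^k$ for $S_g$ and by $\mathcal N_g^k$ for $N_g$. From now on $\Gamma$ stands for either group. It has finite $\vcd$ and is of type $FP_\infty$ \cite{Harer, Ivanov}, and each of its finite subgroups lifts to a group of diffeomorphisms \cite{Kerckhoff, CX}.

Most of the work on the Farrell cohomology of these groups concerns the period. In the orientable case, Y. Xia \cite{Xia} decided when $\Gamma_g^0$ is $p$-periodic, H. Glover, G. Mislin and Xia \cite{GMX} computed its $p$-period, and Q. Lu \cite{Lu01} showed that $\Gamma_g^k$ has period $2$ for $k\geqslant 1$. The cohomology groups themselves have been calculated when the genus, or the genus of the quotients by subgroups of order $p$, is small; see \cite{Lu02, CGJ} and the references there. Closely related is the order of the powers of the Euler class $\eu\in H^2(\Gamma_g^1;\Z)$. S. Jekel and R. Jim\'enez Rolland \cite{JJR} showed that the order of $\eu^g$ is a multiple of $4g(2g+1)(2g-1)$, where the first two factors come from periodic elements.

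In the non-orientable case, G. Hope and U. Tillmann \cite{HT} decided when $\mathcal N_g^0$ is $p$-periodic. For $k\geqslant 1$ and $p$ odd, N. Colin, Jim\'enez Rolland and M. Xicot\'encatl \cite{CJX} proved that $\mathcal N_g^k$ has $p$-period $4$ if it has $p$-torsion, and Colin \cite{Colin} calculated the $p$-primary Farrell cohomology for $g=p$. To our knowledge, the exponent has not been determined in general for either family.

Let $\pi\leqslant\Gamma$ be a subgroup of prime order $p$, realized by diffeomorphisms. The Euler characteristic of the fixed set $\Sigma^\pi$ is the Lefschetz number of a generator, so it does not depend on the realization. As $\pi$ acts freely on the complement, there is a positive integer $c(\pi)$ such that
$$\chi(\Sigma\smallsetminus\Sigma^\pi)=-p\,c(\pi).$$
Let $d(\Gamma)$ be the positive integer whose $p$-part is the largest power of $p$ that divides $p\,c(\pi)$ for some $\pi$ of order $p$, and is $1$ if $\Gamma$ has no $p$-torsion. Our results hold at every prime, including $2$, and do not assume periodicity.

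\begin{mainthm}\label{Main:Upper}
For all $g$ and $k$, the eventual exponent $e(\Gamma)$ divides $d(\Gamma)$.
\end{mainthm}

\begin{mainthm}\label{Main:Exact}
Let $p$ be a prime and $j\geqslant 1$. If some multiple $c$ of $p^j$ satisfies
\begin{equation}\label{Eqn:Hyp}
pc\geqslant \beta+k+1\qquad\text{and}\qquad (p-1)c\leqslant \beta-12j-9,
\end{equation}
then $p^{j+1}$ divides $e(\Gamma)$. Moreover, for fixed $k$ the equality
$$e(\Gamma)=d(\Gamma)$$
holds for all but $O(X^{3/4}\log X)$ of the genera $g\leqslant X$.
\end{mainthm}

For one marked point the answer has a closed form. Let $D(m)$ be the least common multiple of the prime powers $p^r$ that have a multiple in the interval $[\,m,\ mp/(p-1)\,]$. For example, $D(4)=120$ and $D(6)=504$. We show in Proposition \ref{Prop:D} that $d(\Gamma_g^1)=D(2g)$ and $d(\mathcal N_g^1)=D(g-1)$.

\begin{maincor}\label{Main:Euler}
For $n\geqslant 2g-1$, the order of $\eu^n\in H^{2n}(\Gamma_g^1;\Z)$ divides $D(2g)$ and does not depend on $n$. It equals $D(2g)$ for all but $O(X^{3/4}\log X)$ of the genera $g\leqslant X$.
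\end{maincor}

The torsion produced by Theorem \ref{Main:Exact} cannot in general be accounted for by the orders of finite subgroups.

\begin{mainthm}\label{Main:Brown}
\begin{enumerate}
\item[(a)] For fixed $k$, the ratio $e(\Gamma)/\gcd(e(\Gamma),\ell(\Gamma))$ tends to infinity with $g$. In particular, $\ell(\Gamma)$ annihilates $\widehat H^*(\Gamma;\Z)$ for only finitely many $g$.
\item[(b)] For every prime $p$ and every $r$, there is a group $\Gamma_g^k$ with no subgroup of order $p^2$ whose integral cohomology has elements of order $p^r$ in infinitely many degrees. For $p$ odd there is also such a group $\mathcal N_g^k$.
\end{enumerate}
\end{mainthm}

Exceptional genera cannot be avoided in Theorem \ref{Main:Exact}: we have $e(\Gamma_g^1)\neq d(\Gamma_g^1)$ for infinitely many $g$ (Remark \ref{Rmk:Exceptions}). We do not determine $e(\Gamma)$ for all of the exceptional genera.

\bigskip

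\n
{\bf Outline.} Section \ref{Sec:Prime} describes the possible values of $c(\pi)$. In Section \ref{Sec:Upper} we prove Theorem \ref{Main:Upper} by combining the localization theorem with the Becker--Gottlieb transfer, in the spirit of the work of W. Browder \cite{Browder} and D. Gottlieb \cite{Gottlieb} on finite group actions. Section \ref{Sec:Lower} gives the lower bound, and Section \ref{Sec:Value} compares the two bounds and completes the proofs.

The key step is Theorem \ref{Thm:Virtual}. Under the hypotheses of Theorem \ref{Main:Exact}, the group $\Z/p^{j+1}$ need not act on $\Sigma$, but it acts after enough handles are added. We show that its entire cohomology survives when the handles are removed. The use of actions in high genus to detect classes in the stable range goes back to R. Charney and R. Lee \cite{CL} and to Glover and Mislin \cite{GM}. Here stability is applied to the quotient by a central subgroup of order $p$, and this reaches degrees far beyond the stable range. That such central extensions can have large exponent is the mechanism behind the examples in \cite{Leary}; see also \cite{AC}. The stability theorem that we need is proved by the method of A. Putman \cite{Putman}, which builds on that of A. Hatcher and K. Vogtmann \cite{HV}.

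\bigskip

\section{The subgroups of prime order}\label{Sec:Prime}

In this section we construct subgroups of prime order with a prescribed value of $c(\pi)$, and we compute $d(\Gamma)$ for $k=1$. Given a prime $p$ and an integer $c$, put
\begin{equation}\label{Eqn:teta}
t=pc-\beta+2,\qquad \eta=\beta-(p-1)c,\qquad\text{so that}\quad t+\eta=c+2 .
\end{equation}
Suppose that $c=c(\pi)$. The set $\Sigma^\pi$ consists of isolated points and, only if $p=2$ and $\Sigma=N_g$, of circles. Hence $t=\chi(\Sigma^\pi)$ is the number of isolated fixed points, and $\chi(\Sigma/\pi)=t-c=2-\eta$. It follows that $t\geqslant 0$ and $\eta\geqslant 0$. If $\Sigma=N_g$ then $\eta\geqslant 1$, since a branched cover of the sphere is orientable.

Let $\pi$ be a group of order $p$. By an {\it admissible cover} we mean a regular $\pi$-cover $F\to A$ of a compact connected oriented surface with non-empty boundary, whose monodromy $\mu:H_1(A;\Z)\to\pi$ is non-zero on every boundary circle. Then $F$ is connected and $\pi$ preserves each of its boundary circles. The boundary monodromies add up to zero, and any non-zero values with sum zero occur in every genus.

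A free action of a cyclic group on a circle is an action by rotations. It therefore extends over a disc, fixing the center, and over the M\"obius band $(S^1\times[-1,1])/(z,y)\sim(-z,-y)$, by rotation of the first coordinate. We use these as {\it caps}. Put $s=0$ if $\Sigma=S_g$, and let $s\in\{1,2\}$ have the parity of $\eta$ if $\Sigma=N_g$. Finally, put
\begin{equation}\label{Eqn:hb}
h=(\eta-s)/2,\qquad b=t+s,\qquad\text{so that}\quad 2-2h-b=-c .
\end{equation}

\begin{lem}\label{Lem:Existence}
Let $c$ be an integer, even if $p=2$, such that $t\geqslant k$, $\eta\geqslant s$ and $b\geqslant 2$. Then $\Gamma$ has a subgroup $\pi$ of order $p$ with $c(\pi)=c$.
\end{lem}

\begin{proof}
The number $h$ is a non-negative integer and $b\equiv c \pmod 2$. So there are $b$ non-zero elements of $\pi$ with sum zero, and hence an admissible cover $F\to A$ in which $A$ has genus $h$ and $b$ boundary circles. Cap $t$ boundary circles of $F$ with discs and the other $s$ with M\"obius bands. The resulting surface has Euler characteristic $-pc+t=2-\beta$ and is orientable exactly when $s=0$, so it is $\Sigma$. Place the marked points at the centers of $k$ discs. A generator of $\pi$ has Lefschetz number $\chi(\Sigma^\pi)=t\neq\chi(\Sigma)$. Thus $\pi$ injects into $\Gamma$, and $c(\pi)=c$.
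\end{proof}

\begin{prop}\label{Prop:D}
We have $d(\Gamma_g^1)=D(2g)$ and $d(\mathcal N_g^1)=D(g-1)$.
\end{prop}

\begin{proof}
Let $m=2g$ for $\Gamma_g^1$ and $m=g-1$ for $\mathcal N_g^1$. The condition $m\leqslant pc\leqslant mp/(p-1)$ says that $t\geqslant 2$ and $\eta\geqslant 0$ in the first case, and that $t\geqslant 1$ and $\eta\geqslant 1$ in the second. For $p$ odd it is sufficient for $c$ to be of the form $c(\pi)$, by Lemma \ref{Lem:Existence}. It is also necessary: the marked point is fixed, and a cyclic cover of a closed orientable surface cannot have exactly one branch point. For $p=2$ we always have $2c(\pi)\leqslant 2m$. The largest power of $2$ not exceeding $2m$ lies in $[m,2m]$ and is at least $4$, so it is of the form $2c(\pi)$ by Lemma \ref{Lem:Existence}.
\end{proof}

\begin{lem}\label{Lem:Large}
If $\Gamma$ has $p$-torsion and $\beta\geqslant 2(k+1)p$, then $d(\Gamma)_p>\beta/(2p^2)$.
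\end{lem}

\begin{proof}
Consider the interval $[\,(\beta+k)/p,\ (\beta-1)/(p-1)\,]$. Its length is at least $(\beta-(k+1)p)/p^2\geqslant\beta/(2p^2)$. A multiple $c$ of $d(\Gamma)_p$ in this interval would have $t\geqslant k+2$ and $\eta\geqslant 1$. By Lemma \ref{Lem:Existence} it would be of the form $c(\pi)$, contradicting the definition of $d(\Gamma)_p$. Hence $d(\Gamma)_p$ exceeds the length of the interval.
\end{proof}

\bigskip

\section{An upper bound for the exponent}\label{Sec:Upper}

The aim of this section is to prove Theorem \ref{Main:Upper}. Cohomology has integer coefficients unless others are indicated. The idea is that high-degree cohomology is concentrated on the loci of surfaces with a symmetry $\pi$ of prime order. Over such a locus there is a bundle with fiber $\Sigma\smallsetminus\Sigma^\pi$, on which $\pi$ has no fixed points. The localized cohomology of its total space vanishes, so that of the base is killed by the Euler characteristic of the fiber.

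We use two classical results. Let $T$ be a torus, and identify its character group $\widehat T$ with the degree $2$ part of the polynomial ring $R=H^*(BT)$.

\begin{lem}[{Localization, \cite[\S 4]{Quillen}}]\label{Lem:Loc}
Let $\pi\leqslant T$ have prime order, and let $\mathcal S\subset R$ be the multiplicative set generated by the characters that are non-trivial on $\pi$. If $Z$ is a finite-dimensional smooth $T$-manifold with finitely many isotropy groups, then restriction is an isomorphism $\mathcal S^{-1}H_T^*(Z)\to\mathcal S^{-1}H_T^*(Z^\pi)$.
\end{lem}

This is the usual localization theorem, because an element of $\mathcal S$ restricts to zero on a closed subgroup $H\leqslant T$ for some choice of that element exactly when $\pi\not\leqslant H$.

\begin{lem}[{Transfer, \cite{BG}}]\label{Lem:Transfer}
Let $f:Z\to B$ be a fibration over a connected finite-dimensional complex, whose fiber $\Phi$ has the homotopy type of a finite complex. Then $\chi(\Phi)$ annihilates the kernel of $f^*:H^*(B)\to H^*(Z)$.
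\end{lem}

Approximating $ET$ by highly connected compact free $T$-manifolds, we obtain the same statement in equivariant cohomology for equivariant bundles.

\begin{thm}[{\bf Upper bound for the exponent}]\label{Thm:Upper}
The integer $d=d(\Gamma)$ annihilates $H^i(\Gamma)$ for all sufficiently large $i$.
\end{thm}

\begin{proof}
Let $\mathcal T$ be the Teichm\"uller space of $\Sigma$ with its marked points, and let $\mathcal C\to\mathcal T$ be the tautological smooth bundle with fiber $\Sigma$. For $N_g$ these are obtained from the orientable double cover, by restricting to the locus fixed by the deck involution and dividing each fiber by that involution. The group $\Gamma$ acts properly on the contractible manifold $\mathcal T$. The action lifts to $\mathcal C$, and each stabilizer acts on the corresponding fiber as a realization of that finite subgroup.

Choose a representation $\rho:\Gamma\to U(n)$ with finite image and torsion-free kernel. Then $\Gamma$ acts freely on $\mathcal T\times U(n)$, and we obtain a $\Sigma$-bundle
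$$\mathcal X=\Gamma\backslash(\mathcal C\times U(n))\longrightarrow M=\Gamma\backslash(\mathcal T\times U(n)),$$
which is equivariant for the right action of $U(n)$. We have $H^*_{U(n)}(M)=H^*(\Gamma)$. This ring injects into $H_T^*(M)$, where $T\leqslant U(n)$ is a maximal torus. The isotropy groups of $T$ on $M$ and on $\mathcal X$ have order dividing $|\rho(\Gamma)|$, so there are finitely many of them. The manifold $M$ is homotopy equivalent to a $U(n)$-bundle over $B\Gamma$, so $H^*(M)$ is a finitely generated abelian group. By the Serre spectral sequence, $H_T^*(M)$ is a finitely generated $R$-module, and so is its submodule $L=d\cdot H_T^*(M)$.

We claim that $L_{\mathfrak m}=0$ for every maximal ideal $\mathfrak m\subset R$ that does not contain $\widehat T$. The field $R/\mathfrak m$ is finite, say of characteristic $p$, and $\mathfrak m\cap\widehat T$ is a proper subgroup of $\widehat T$ containing $p\widehat T$. Hence there is a subgroup $\pi\leqslant T$ of order $p$ on which all characters in $\mathfrak m\cap\widehat T$ are trivial. The set $\mathcal S$ of Lemma \ref{Lem:Loc} is then disjoint from $\mathfrak m$.

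Suppose that $[\tau,a]\in M$ is fixed by $\pi$. Then $a\pi a^{-1}$ is the image under $\rho$ of a subgroup of order $p$ of the stabilizer of $\tau$, and $\pi$ acts on the fiber of $\mathcal X$ as this subgroup acts on $\Sigma$. Consider
$$f:Z=\mathcal X|_{M^\pi}\smallsetminus\mathcal X^\pi\longrightarrow M^\pi .$$
A $T$-invariant connection on $\mathcal X$ shows that $f$ is a fiber bundle over each component of $M^\pi$. Its fibers are of the form $\Sigma\smallsetminus\Sigma^{\pi'}$, with $\pi'\leqslant\Gamma$ of order $p$. Let $\nu$ be the least common multiple of their finitely many Euler characteristics, with $\nu=1$ if $M^\pi$ is empty. Then $\nu_p$ divides $d$.

Since $Z^\pi$ is empty, Lemma \ref{Lem:Loc} gives an element $u\in\mathcal S$ that maps to zero in $H_T^*(Z)$. For every $x\in H_T^*(M^\pi)$ we thus have $f^*(ux)=0$, and so $\nu ux=0$ by Lemma \ref{Lem:Transfer}. Applying Lemma \ref{Lem:Loc} to $M$, we find that $\nu$ annihilates $\mathcal S^{-1}H_T^*(M)$. As $\nu/\nu_p\notin\mathfrak m$, the claim follows.

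Therefore every maximal ideal that contains the annihilator of $L$ contains $\widehat T$. Since $R$ is a Jacobson ring, a power of the ideal generated by $\widehat T$ annihilates $L$. A finitely generated graded $R$-module with this property vanishes in high degrees.
\end{proof}

\bigskip

\section{A lower bound for the exponent}\label{Sec:Lower}

We now produce cohomology classes of order $p^{j+1}$. Fix $j\geqslant 1$, let $G=\Z/p^{j+1}$, and let $\pi\leqslant G$ be the subgroup of order $p$.

For an admissible cover $F\to A$, let $\Lambda(F)$ be the group of path components of the group of $\pi$-equivariant diffeomorphisms of $F$ that are the identity near $\partial F$. Since isotopies of $A$ lift to $F$, this group embeds in the mapping class group of $A$ relative to the boundary. In particular it is torsion-free and has finite cohomological dimension.

Suppose that the action of $\pi$ on $\partial F$ is extended to a free orientation-preserving action of $G$, and extend the latter over a collar. Let $K(F)$ be the group of path components of the group of $\pi$-equivariant diffeomorphisms of $F$ that agree near $\partial F$ with some element of $G$. Recording this element gives an exact sequence
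$$1\longrightarrow\Lambda(F)\longrightarrow K(F)\xrightarrow{\ \theta\ }G .$$
The deck transformations form a central subgroup of $K(F)$, which $\theta$ maps isomorphically onto $\pi$ and which we also call $\pi$. Every element of order $p$ of $K(F)$ lies in $\theta^{-1}(\pi)=\pi\times\Lambda(F)$. Thus $\pi$ is the only subgroup of order $p$ of $K(F)$.

We postpone the proof of the next result until we have derived the lower bound from it.

\begin{thm}\label{Thm:Virtual}
Let $G$ act freely on a compact connected oriented surface $F^*$, preserving the orientation and at least one boundary circle, in such a way that $F^*\to F^*/\pi$ is admissible. Let $F\to A$ be an admissible cover with $\partial F=\partial F^*$ as oriented $\pi$-manifolds. Suppose that $A$ has genus $h\geqslant 6j+4$ and that $F^*/\pi$ has genus $h+mp^j$ for some $m\geqslant 0$. Then $\theta^*:H^*(G)\to H^*(K(F))$ is injective in all degrees.
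\end{thm}

\begin{thm}[{\bf Lower bound for the exponent}]\label{Thm:Lower}
Suppose that a multiple $c$ of $p^j$ satisfies \eqref{Eqn:Hyp}. Then $\Gamma$ has a subgroup $\pi$ of order $p$ with the following property. If a class $x\in H^*(\Gamma)$ of positive even degree restricts non-trivially to $\pi$, then every power of $x$ has infinite order or order divisible by $p^{j+1}$. Such classes exist, and so $p^{j+1}$ divides $e(\Gamma)$.
\end{thm}

\begin{proof}
In the notation of \eqref{Eqn:teta} and \eqref{Eqn:hb}, the hypothesis says that $t\geqslant k+3$ and $\eta\geqslant 12j+9$. Hence $h\geqslant 6j+4$ and $b\geqslant 3$. Recall that $b\equiv c\pmod 2$. We choose elements $a_1,\ldots,a_{b'}\in G$ with sum zero as follows.
\begin{enumerate}
\item[(i)] If $p$ is odd, or if $p=2$ and $c/2^j$ is even, let $b'=b$. Take pairs $(1,-1)$, together with one triple $(1,1,-2)$ if $b$ is odd. All the $a_i$ are generators.
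\item[(ii)] If $p=2$ and $c/2^j$ is odd, then $b$ is even and $b\geqslant 4$. Let $b'=b-1$, and take one triple $(-1,-1,2)$ together with pairs $(1,-1)$.
\end{enumerate}
In both cases $b'\equiv c/p^j\pmod 2$. So there is a compact connected oriented surface $Q$ with $b'$ boundary circles and $\chi(Q)=-c/p^j-2m$ for some $m\geqslant 0$. Let $F^*\to Q$ be a regular $G$-cover with boundary monodromies $a_i$. It is connected and has $b$ boundary circles, each preserved by $\pi$. All of them are preserved by $G$, except for two that are interchanged in case (ii). Since $\chi(F^*/\pi)=-c-2mp^j$, the surface $F^*/\pi$ has genus $h+mp^j$. Choose an admissible cover $F\to A$ with $A$ of genus $h$ and $\partial F=\partial F^*$, and write $K=K(F)$.

Cap $F$ with $t$ discs and $s$ M\"obius bands, using discs for the two interchanged circles in case (ii). As in Lemma \ref{Lem:Existence}, the result is $\Sigma$. The group $G$ acts on the union of the caps and fixes the centers of at least $k$ discs, which we take as the marked points. Extending each diffeomorphism $\phi$ of $F$ by the action of $\theta(\phi)$ on the caps defines a homomorphism $K\to\Gamma$. It is injective on $\pi$, again as in Lemma \ref{Lem:Existence}.

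Let $x\in H^{2r}(\Gamma)$ restrict non-trivially to $\pi$, and let $y\in H^{2r}(K)$ be its pullback. Let $w\in H^2(K)$ be the image under $\theta^*$ of a generator of $H^2(G)$. By Theorem \ref{Thm:Virtual}, every positive power of $w$ has order $p^{j+1}$. The restriction of $w^r$ generates $H^{2r}(\pi)$, so $z=y-aw^r$ restricts to zero on $\pi$ for some integer $a$ prime to $p$.

By Quillen's theorem \cite[\S 14]{Quillen}, a mod $p$ cohomology class of a group of finite $\vcd$ is nilpotent if it vanishes on all elementary abelian $p$-subgroups. Hence some power of $z$ is divisible by $p$. As $p^{j+1}$ annihilates $H^i(K)$ for large $i$, we get $z^N=0$ for some $N$. Consequently, for every $n$ the class
$$(aw^r)^{n+N}=(y-z)^{n+N}$$
is divisible by $y^n$ in the ring $H^*(K)$. An integer that annihilates $x^n$ must then annihilate $(aw^r)^{n+N}$, and so it is divisible by $p^{j+1}$.

Finally, the representation $\rho$ of Section \ref{Sec:Upper} is non-trivial on $\pi$. Its total Chern class therefore restricts to a non-constant polynomial in $H^*(\pi)$, and one of its Chern classes may be taken as $x$.
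\end{proof}

\bigskip

\n
\textbf{Proof of Theorem \ref{Thm:Virtual}.} We first show that the homology of $\Lambda(F)$ is stable with respect to the genus. This is a version of \cite[Theorems A and E]{Putman} for covers with non-trivial boundary monodromy, and we follow the method of that paper.

\bigskip

\n
\textbf{Classification of admissible covers.} The non-trivial boundary monodromy makes the classification simple in every genus.

\begin{lem}\label{Lem:Extension}
Let $F\to A$ and $F'\to A'$ be admissible covers of surfaces of the same genus. Every orientation-preserving $\pi$-equivariant diffeomorphism $\partial F\to\partial F'$ extends to a $\pi$-equivariant diffeomorphism $F\to F'$.
\end{lem}

\begin{proof}
After extending the induced map $\partial A\to\partial A'$, we may assume that $A=A'$ and that the two covers are identified over $\partial A$. The $\pi$-covers of $A$ with this boundary, up to isomorphism relative to the boundary, form a torsor under $H^1(A,\partial A;\F_p)\cong H_1(A;\F_p)$. We must show that the mapping class group of $A$ acts transitively on this torsor.

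The Dehn twist about a simple closed curve $\gamma$ changes a cover with monodromy $\mu$ by $\pm\mu(\gamma)[\gamma]$, and it does not change $\mu(\gamma)$. So if $\mu(\gamma)\neq 0$, its powers change the cover by arbitrary multiples of $[\gamma]$. This applies to the curves parallel to the boundary. If $\gamma$ is non-separating and $\mu(\gamma)=0$, it applies to a band sum of $\gamma$ with a boundary circle $\delta$, whose class is $[\gamma]\pm[\delta]$. The term $[\delta]$ can then be removed by boundary twists. Hence every orbit is invariant under translation by a set of generators of $H_1(A;\F_p)$.
\end{proof}

In particular, $\theta:K(F)\to G$ is surjective.

\bigskip

\n
\textbf{Tethered tori.} Let $A$ have genus $h$, and let $I\subset\partial A$ be a non-empty finite disjoint union of open intervals. A {\it tethered subsurface of genus $n$} is an orientation-preserving embedding in $A$ of a fixed surface of genus $n$ with one boundary circle, together with an arc, the tether, which joins a fixed point of that circle to $I$. Their isotopy classes, with the end of the tether allowed to slide in $I$, are the vertices of a simplicial complex $\TS_n(A,I)$. Its simplices are the sets of vertices that can be realized disjointly. Putman \cite[Theorem D]{Putman} proved that
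\begin{equation}\label{Eqn:Putman}
\TS_2(A,I)\ \text{ is }\ \tfrac{h-5}{3}\text{-connected}.
\end{equation}
This assertion is vacuous for $h\leqslant 1$. Given an admissible cover of $A$ with monodromy $\mu$, let $Y\subset\TS_1(A,I)$ be the full subcomplex spanned by the tethered tori on whose homology $\mu$ vanishes.

\begin{lem}\label{Lem:Connectivity}
We have $\widetilde H_i(Y)=0$ for $i\leqslant (h-5)/3$.
\end{lem}

\begin{proof}
Let $Y^+$ be the complex whose vertices are those of $Y$ and those of $\TS_2(A,I)$, with simplices again given by disjointness. Filter $Y^+$ by the number $m$ of vertices of a simplex that lie in $Y$. The $m$-th quotient of the augmented chain complex is a direct sum, over the sets $\sigma$ of $m$ vertices that span a simplex of $Y$, of the augmented chain complexes of $\TS_2(A_\sigma,I_\sigma)$ shifted by $m$. Here $A_\sigma$ is the surface of genus $h-m$ obtained by deleting a regular neighborhood of $\sigma$, and $I_\sigma$ is what remains of $I$. By \eqref{Eqn:Putman}, this quotient is acyclic in degrees at most $m+(h-m-5)/3$. Hence $\widetilde H_i(Y^+)=0$ for $i\leqslant(h-5)/3$.

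On a subsurface of genus $2$ with one boundary circle, $\mu$ is a multiple of the intersection number with a non-separating simple closed curve. It therefore vanishes on a one-holed torus disjoint from that curve. For each vertex of $\TS_2(A,I)$, choose such a torus and prolong the tether to it inside the subsurface. This defines a simplicial retraction $Y^+\to Y$, and the lemma follows.
\end{proof}

\bigskip

\n
\textbf{Homological stability.} Let $A'$ be obtained by gluing a connected oriented surface with two boundary circles to $A$ along one boundary circle. An admissible cover $F'\to A'$ restricts to an admissible cover $F\to A$, and extension by the identity gives a homomorphism $\Lambda(F)\to\Lambda(F')$.

\begin{prop}\label{Prop:Stability}
If $A$ has genus $h$, then $H_i(\Lambda(F'),\Lambda(F))=0$ for $3i+1\leqslant h$.
\end{prop}

\begin{proof}
By Lemma \ref{Lem:Extension} we may work with standard models. Let $A_0$ be planar, and let $A_h=A_{h-1}\cup V_h$, where $V_h$ is an annulus with one handle and the cover is trivial over the handle. Write $\Lambda_h$ for the corresponding groups. It suffices to show that the stabilization map
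\begin{equation}\label{Eqn:Stab}
H_i(\Lambda_{h-1})\to H_i(\Lambda_h)\ \text{ is onto for } h\geqslant 3i+2 \text{ and injective for } h\geqslant 3i+5 .
\end{equation}

Take $I$ to be a single interval in the outer boundary circle $\delta$ of $V_h$. The group $\Lambda_h$ acts on $Y$ and preserves the ordering of the vertices of each simplex along $I$. For a $q$-simplex $\sigma$, let $U_\sigma$ be a regular neighborhood of $\delta\cup\sigma$. For $0\leqslant q<h$, the last $q+1$ handles give a standard $q$-simplex $\sigma_q$ with $U_{\sigma_q}=V_{h-q}\cup\cdots\cup V_h$.

The action on $q$-simplices is transitive. Indeed, there is a diffeomorphism $U_\sigma\to U_{\sigma_q}$ that fixes $\delta$ and takes $\sigma$ to $\sigma_q$. It preserves $\mu$, because $\mu$ vanishes on the tori. So it lifts to an equivariant diffeomorphism that is the identity over $\delta$. By Lemma \ref{Lem:Extension}, the lift extends over the complement to an element of $\Lambda_h$.

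A mapping class of $A_h$ that fixes $\sigma_q$ is supported in $A_{h-q-1}$. If it lies in $\Lambda_h$, then its lift is the identity over $U_{\sigma_q}$, since it is the identity over $\delta$. Thus the stabilizer of $\sigma_q$ is $\Lambda_{h-q-1}$. Transitivity, applied inside $U_{\sigma_q}$, shows that every face of $\sigma_q$ of codimension one is carried to $\sigma_{q-1}$ by an element that commutes with this stabilizer.

The action therefore gives the usual spectral sequence
$$E^1_{q,i}=H_i(\Lambda_{h-q-1}),\qquad -1\leqslant q<h,$$
in which $d^1:E^1_{q,i}\to E^1_{q-1,i}$ is the stabilization map for $q$ even and is zero for $q$ odd. By Lemma \ref{Lem:Connectivity}, $E^\infty_{q,i}=0$ for $q+i\leqslant(h-5)/3$.

We prove \eqref{Eqn:Stab} by induction on $i$. Suppose that $l<i$, $q\geqslant 1$ and $h\geqslant 3(q+l)+2$. If $q$ is odd, then $h-q-1\geqslant 3l+2$, and the differential into $E^1_{q,l}$ is onto. If $q$ is even, then $h-q\geqslant 3l+5$, and the differential out of $E^1_{q,l}$ is injective. In either case $E^2_{q,l}=0$. It follows that $E^2_{-1,i}=E^\infty_{-1,i}=0$ for $h\geqslant 3i+2$, and that $E^2_{0,i}=E^\infty_{0,i}=0$ for $h\geqslant 3i+5$. These two groups are the cokernel and the kernel of the map in \eqref{Eqn:Stab}.
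\end{proof}

\bigskip

\n
\textbf{Removing the handles.} We can now compare $K(F)$ with a group for which $\theta$ splits.

\begin{proof}[Proof of Theorem \ref{Thm:Virtual}]
Choose a boundary circle of $F$ that is preserved by $G$. Glue to it, $G$-equivariantly, a regular $G$-cover $W$ of a surface of genus $m$ with two boundary circles, and put $F'=F\cup W$. Then $W/\pi$ has two boundary circles and genus $mp^j$, and $\partial F'\cong\partial F^*$ as oriented $G$-manifolds. By Lemma \ref{Lem:Extension}, this identification extends to a $\pi$-equivariant diffeomorphism $F'\cong F^*$. The action of $G$ on $F^*$ thus gives a section of $\theta:K(F')\to G$, which takes $\pi$ to the group of deck transformations.

Extending $\phi\in K(F)$ by the action of $\theta(\phi)$ on $W$ defines a homomorphism $K(F)\to K(F')$ over $G$. It is the identity on $\pi$, and on $\Lambda(F)$ it is the map of Proposition \ref{Prop:Stability}. Put $\overline G=G/\pi$, $\overline K=K(F)/\pi$ and $\overline K'=K(F')/\pi$. We obtain a map of extensions from
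$$1\to\Lambda(F)\to\overline K\to\overline G\to 1\qquad\text{to}\qquad 1\to\Lambda(F')\to\overline K'\to\overline G\to 1,$$
and the second extension splits. Hence the complexes
$$B=\Lambda(F)\backslash E\overline K\qquad\text{and}\qquad B'=\Lambda(F')\backslash E\overline K'$$
carry $\overline G$-actions, and there are $\overline G$-maps $B\to B'\leftarrow E\overline G$. Since $h\geqslant 3(2j+1)+1$, Proposition \ref{Prop:Stability} shows that the mapping cone of $C_*(B)\to C_*(B')$ is acyclic in degrees at most $2j+1$.

Let $\overline G$ act freely on the unit sphere $\mathbb S\subset\mathbb C^{j+1}$ through a faithful character. There is a $\overline G$-map $\mathbb S\to E\overline G\to B'$. The cellular chain complex $C_*(\mathbb S)$ consists of free $\Z\overline G$-modules in degrees at most $2j+1$, so its map to the mapping cone is null-homotopic. We obtain a $\Z\overline G$-linear chain map
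$$C_*(\mathbb S)\longrightarrow C_*(B)$$
that commutes with the augmentations.

Now regard both sides as complexes of $\Z G$-modules and take $G$-equivariant cohomology. This gives a factorization
$$H^*(G)\longrightarrow H_G^*(B)\longrightarrow H_G^*(\mathbb S)$$
of the canonical map. The group $K(F)$ embeds in $G\times\overline K$, so it acts freely on $EG\times E\overline K$, and the quotient is the Borel construction $EG\times_G B$. Thus $H_G^*(B)=H^*(K(F))$, and the first arrow is $\theta^*$.

By the Gysin sequence, the kernel of the composite is generated by the Euler class of the representation $\mathbb C^{j+1}$ of $G$. Our character is trivial on $\pi$, so its first Chern class is $pv$ for some $v\in H^2(G)$. The Euler class is then $p^{j+1}v^{j+1}=0$. Hence the composite is injective, and so is $\theta^*$.
\end{proof}

\bigskip

\section{The value of the exponent}\label{Sec:Value}

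It remains to show that the two bounds agree for almost all genera, and to compare them with the orders of the finite subgroups.

\begin{proof}[Proof of Theorem \ref{Main:Exact}]
The first assertion is contained in Theorem \ref{Thm:Lower}. For the second, suppose that $X\leqslant\beta\leqslant 2X$, with $X$ large in terms of $k$, and that $e(\Gamma)\neq d(\Gamma)$. By Theorem \ref{Thm:Upper} there is a prime $p$ such that
$$e(\Gamma)_p<d(\Gamma)_p=p^{j+1}.$$
Since $\Gamma$ has a subgroup of order $p$, the powers of a Chern class of $\rho$ show that $p$ divides $e(\Gamma)$. So $j\geqslant 1$. Choose $\pi$ such that $p^j$ divides $c=c(\pi)$. Then \eqref{Eqn:Hyp} must fail, that is, $0\leqslant t\leqslant k+2$ or $0\leqslant\eta\leqslant 12j+8$. By \eqref{Eqn:teta},
$$\beta\equiv 2-t\pmod{p^{j+1}}\qquad\text{and}\qquad\beta\equiv\eta\pmod{p^j(p-1)}.$$
Moreover $p^{j+1}\leqslant pc\leqslant 2\beta$, and so $j=O(\log X)$. Thus each prime power $p^{j+1}$ accounts for $O(X\log X/p^{j+1})$ values of $\beta$.

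As $p^2\leqslant 2\beta$ and $X$ is large, Lemma \ref{Lem:Large} applies and gives $p^{j+3}>\beta/2$. Since $j\geqslant 1$, this implies $p^{j+1}>\sqrt{X/2}$. The number of prime powers up to $y$ that are not primes is $O(\sqrt y)$. So the reciprocals of those that exceed $\sqrt{X/2}$ have sum $O(X^{-1/4})$. We conclude that there are $O(X^{3/4}\log X)$ exceptional values of $\beta$ in $[X,2X]$, and we sum over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Main:Euler}]
The class $\eu$ classifies the central extension of $\Gamma_g^1$ by $\Z$ given by the mapping class group of a surface of genus $g$ with one boundary circle. The latter group has cohomological dimension $4g-2$ \cite{Harer}. By the Gysin sequence, multiplication by $\eu$ is an isomorphism $H^i(\Gamma_g^1)\to H^{i+2}(\Gamma_g^1)$ for $i\geqslant 4g-2$. Hence $e(\Gamma_g^1)$ annihilates $\eu^n$ for $n\geqslant 2g-1$. Conversely, every class of sufficiently high degree is divisible by $\eu^n$. The order of $\eu^n$ is therefore exactly $e(\Gamma_g^1)$. Now apply Theorems \ref{Main:Upper} and \ref{Main:Exact} and Proposition \ref{Prop:D}.
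\end{proof}

For Theorem \ref{Main:Brown} we need a signed variant of a theorem of H. Senge and E. Straus \cite{SS} on digits in two bases. We deduce it from the $S$-unit theorem \cite{Evertse}. This says that, up to a common factor, there are only finitely many tuples of a given length of numbers $\pm 2^a3^b$, with $a,b\in\Z$, whose sum vanishes and none of whose proper subsums vanishes.

\begin{lem}\label{Lem:Digits}
For every $C$, only finitely many positive integers are both a signed sum of at most $C$ powers of $2$ and a signed sum of at most $C$ powers of $3$.
\end{lem}

\begin{proof}
We may assume that neither representation has a vanishing subsum. Split their difference into minimal vanishing subsums. Each of these contains a term $\pm2^a$ from the first representation and a term $\pm3^b$ from the second. By the $S$-unit theorem, the ratios of its terms lie in a finite set that depends only on $C$. The ratio $2^a/3^b$ determines $a$ and $b$, so all the terms are bounded.
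\end{proof}

\begin{proof}[Proof of Theorem \ref{Main:Brown}]
(a) Let $p\in\{2,3\}$ and let $\beta$ be large. Take $j$ maximal with $p^j\leqslant\beta/(4p^2)$, and let $c$ be the least multiple of $p^j$ with $pc\geqslant\beta+k+1$. Then $\eta\geqslant 3\beta/(4p)-k-1\geqslant 12j+9$. By Theorem \ref{Thm:Lower},
$$e(\Gamma)_p\geqslant p^{j+1}>\beta/36 .$$

Suppose that the ratio in the statement is at most $C$. Then for both $p=2$ and $p=3$ the group $\Gamma$ has a $p$-subgroup $P$ of order at least $\beta/(36C)$. Let $\widetilde\Sigma$ be $\Sigma$ itself or its orientable double cover, according as $\Sigma$ is orientable or not. The group $P$ acts faithfully on $\widetilde\Sigma$ and preserves the orientation. If the quotient has genus $\gamma$ and cone points of orders $m_1,\ldots,m_r$, then the Riemann--Hurwitz formula gives
$$-\chi(\widetilde\Sigma)=|P|\,(2\gamma-2+r)-\sum_{i=1}^r\frac{|P|}{m_i}\ \geqslant\ |P|\left(2\gamma-2+\frac r2\right).$$
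The left side is at most $2\beta\leqslant 72C|P|$, so $\gamma$ and $r$ are bounded in terms of $C$. Thus $-\chi(\widetilde\Sigma)$ is a signed sum of boundedly many powers of $p$, both for $p=2$ and for $p=3$. By Lemma \ref{Lem:Digits}, this is possible for only finitely many $g$.

(b) Choose $j\geqslant r$ such that $c=p^j\geqslant 24j+26$. Put $\eta=12j+10$, $\beta=(p-1)c+\eta$ and $k=c-\eta-1$. Then $\beta$ is even and \eqref{Eqn:Hyp} holds. So $p^{j+1}$ divides $e(\Gamma)$, for both the orientable and the non-orientable surface with this value of $\beta$.

Suppose that $\Gamma$ has a subgroup of order $p^2$, and that $p$ is odd if $\Sigma=N_g$. This subgroup acts on $\Sigma$ without reflections and fixes the $k$ marked points. The quotient of their complement is an orbifold of Euler characteristic at most $2-k$. Hence
$$pc-3=\beta-2+k\geqslant p^2(k-2)=p^2(c-12j-13)\geqslant p^2c/2\geqslant pc,$$
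which is a contradiction.
\end{proof}

\begin{rmk}[\bf A closed example]
Theorem \ref{Main:Exact} applies to $\Gamma_{417}^0$ with $p=c=29$ and $j=1$. So the cohomology of this group has elements of order $29^2$ in infinitely many degrees. On the other hand, it has no subgroup of order $29^2$. The number of fixed points of such a subgroup would be congruent to $\chi(S_{417})\equiv 9\pmod{29}$. Removing nine of them as in the last proof would give $832+9\geqslant 7\cdot 29^2$.
\end{rmk}

\begin{rmk}[\bf Exceptional genera exist]\label{Rmk:Exceptions}
Let $p\geqslant 5$ and $g=p(p-1)/2+1$. Every subgroup $\pi\leqslant\Gamma_g^1$ of order $p$ has $c(\pi)=p$ and $\eta=2$, so $d(\Gamma_g^1)_p=p^2$ and $S_g/\pi$ is a torus. Dividing the tautological family over $\mathcal T^\pi$ by $\pi$ gives a homomorphism from the normalizer $N(\pi)$ to $SL_2(\Z)$. The tangent line at the marked point of the quotient is the $p$-th tensor power of the tangent line upstairs. So on $N(\pi)$ the class $p\,\eu$ is pulled back from $H^2(SL_2(\Z))=\Z/12$. By Brown's formula \cite[Corollary X.7.4]{Brown}, the $p$-primary Farrell cohomology of $\Gamma_g^1$ is the product of those of the normalizers. It follows that $e(\Gamma_g^1)_p=p$. In particular, the second inequality in \eqref{Eqn:Hyp} cannot be replaced by $(p-1)c\leqslant\beta$.
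\end{rmk}

\bigskip

\end{document}
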